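\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Scal}{Scal}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
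\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\title{On the universality of cscK cones of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of K\"ahler classes on a fixed manifold that contain a metric of constant scalar curvature. We show that this set can be topologically arbitrary, even without holomorphic vector fields: every finite simplicial complex is a retract of it for some projective manifold with finite automorphism group. The manifolds are projective bundles whose Donaldson-Futaki invariant has the sign of a prescribed polynomial on the whole K\"ahler cone. We also give an explicit Fano sevenfold with finite automorphism group for which the set is disconnected.
\end{abstract}

\maketitle

\section{Introduction}

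K-stability was defined in \cite{Tian97, Donaldson02} in order to detect K\"ahler-Einstein metrics and, more generally, constant scalar curvature K\"ahler (cscK) metrics. For Fano manifolds with their anticanonical polarization it does so exactly \cite{CDS15, Tian15}, and it can now be checked in many examples. Much less is understood about how the answer depends on the polarization. For a compact K\"ahler manifold $X$, let
\[
\cC(X)\subset H^{1,1}(X,\R)
\]
be the set of classes containing a cscK metric, which we call the \emph{cscK cone}. When $X$ has holomorphic vector fields, $\cC(X)$ lies in the zero set of the Futaki character. When it has none, this constraint disappears and $\cC(X)$ is open, by a theorem of LeBrun-Simanca \cite{LS94}. It is then natural to ask whether $\cC(X)$ is connected, so that any cscK metric can be reached from any other by moving the class, or even contractible like the K\"ahler cone.

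The available results are mostly local or concern particular families. Sektnan-Tipler \cite{ST22} describe wall-crossing near a class in which $X$ degenerates to a smooth cscK manifold, building on the deformation theory of \cite{Szekelyhidi10}. For projective bundles in classes with small fibers, existence is governed by the stability of the vector bundle, by work of Hong \cite{Hong99}, Ross-Thomas \cite{RT06} and Ortu-Sektnan \cite{OS24}. Arbitrary polarizations of Fano threefolds are studied in \cite{ACC26}. Nonlinear walls also occur for log Fano pairs with varying coefficients \cite{LZ24} and for sheaves \cite{GRT16}.

Our starting point is Mallory's study \cite{Mallory24} of Fano blow-ups of $\P^1$-bundles. There, an involution reversing the fiberwise $\G_m$-action forces the Futaki invariant to vanish, and in the remaining cases a volume computation shows that it is nonzero. In this paper, we apply these two devices to projective bundles of higher rank and let the polarization vary. We find that the Futaki invariant can then be prescribed freely enough to make the cscK cone as complicated as one likes.

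\begin{thm}\label{main}
Let $P\in\Z[x_1,\dots,x_m]$ be a nonzero homogeneous polynomial of odd degree. Then there are a projective manifold $X$ with finite automorphism group, a linear surjection $\pi: H^{1,1}(X,\R)\to\R^m$, and a K\"ahler class $\alpha_0\in\ker\pi$ such that:
\begin{enumerate}
\item $\pi$ maps $\cC(X)$ onto $\{P>0\}$, and this map has a continuous section;
\item in a neighborhood of $\alpha_0$, a class $\alpha$ contains a cscK metric if and only if $P(\pi(\alpha))>0$.
\end{enumerate}
\end{thm}

This gives a universality statement in the spirit of \cite{Mnev88, Vakil06}.

\begin{cor}\label{universal}
For every nonempty finite simplicial complex $K$, there is a projective manifold $X$ with finite automorphism group such that $K$ embeds in $\cC(X)$ as a retract.
\end{cor}

Thus $\cC(X)$ can have arbitrarily many components and arbitrary torsion in its homology, and every finitely presented group is a retract of the fundamental group of such a cone. Since $X$ has no holomorphic vector fields, the same holds for the set of classes containing an extremal metric. We do not know of an earlier example of a manifold with finite automorphism group and disconnected cscK cone.

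The manifolds of Theorem~\ref{main} fiber over varieties of general type. Our second result shows that connectedness also fails for Fano manifolds, in classes arbitrarily close to the anticanonical one.

\begin{thm}\label{fano}
Let $\theta\neq0$ be a sufficiently small complex number and let $g_i(y)=y_i^2+\theta y_{i+1}y_{i+2}$ for $i\in\Z/3$. Let $X\subset\P^2_y\times\P^2_z\times\P^5_{x,x'}$ be defined by
\[
\sum_i x_i\,g_i(y)+x_0'y_0y_1=0,\qquad \sum_i x_i'\,g_i(z)=0 .
\]
Then $X$ is a smooth Fano sevenfold with finite automorphism group. Write classes on $X$ as $(a,b,t)$ in terms of the three hyperplane classes, so that $c_1(X)=(1,1,4)$. Every class in $\cC(X)$ satisfies
\[
(b-a)\bigl(8ab+3(a+b)t-2t^2\bigr)>0,
\]
and the converse holds near $c_1(X)$. In particular $\cC(X)$ is disconnected. Moreover, $\cC(X^s)$ has at least $2^s$ components.
\end{thm}

We prove Theorem~\ref{main} as follows. We take $X=\P(E)$, where $E$ is a nonsplit extension of two stable bundles $A$ and $A'$ that are exchanged by a free involution of the base. Then $X$ degenerates to $Y=\P(A\oplus A')$. The Chern characters of $A$ and $A'$ differ by a single class of high degree, which encodes $P$ and is annihilated by all the other characteristic classes involved. As a result, the Donaldson-Futaki invariant of the degeneration is $P$ times a positive function on the entire K\"ahler cone. For existence, the involution exhibits $Y$ as an \'etale double cover of a projective bundle to which Hong's theorem applies, and we deform the resulting metric from $Y$ to $X$.

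We comment on what is not proved. We do not determine $\cC(X)$ completely, so Corollary~\ref{universal} gives a retraction and not a homotopy equivalence. For Fano manifolds we obtain disconnectedness but not universality. We also do not know the least dimension in which $\cC(X)$ can be disconnected when $\Aut(X)$ is finite.

\tableofcontents

\section{Preliminaries}

We collect here the definitions and the known results that we use. All varieties are complex, and $\cK(X)$ denotes the K\"ahler cone of $X$. For a vector bundle $E$, we write $\P(E)$ for the bundle of rank one quotients and $\zeta=c_1(\cO_{\P(E)}(1))$. Stability of vector bundles means slope stability.

\begin{definition}[Segre classes and power sums]
If $E$ has rank $R$ and Chern roots $e_1,\dots,e_R$, we set
\[
s(E)=\prod_i\frac1{1-e_i},\qquad p(E)=\sum_i\frac1{1-e_i}=\sum_{j\ge0}j!\,\ch_j(E).
\]
Both depend only on $\ch(E)$. The pushforward of $\zeta^{k+R-1}$ to the base is $s_k(E)$.
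\end{definition}

\begin{definition}[smooth test configurations]
Let $X$ be a projective $n$-fold and $\alpha\in\cK(X)$. A \emph{smooth test configuration} for $(X,\alpha)$ consists of:
\begin{itemize}
\item a smooth projective $\G_m$-equivariant morphism $\cX\to\P^1$ which, over $\P^1\setminus\{0\}$, is the product family with fiber $X$ and trivial action on $X$;
\item a relatively K\"ahler class $\Omega$ on $\cX$ restricting to $\alpha$ on $X$.
\end{itemize}
Its \emph{Donaldson-Futaki invariant} is
\[
\DF(\cX,\Omega)=K_{\cX/\P^1}\cdot\Omega^n+\frac{n}{n+1}\,\frac{c_1(X)\cdot\alpha^{n-1}}{\alpha^n}\,\Omega^{n+1}.
\]
\end{definition}

Let $Y$ be the fiber over $0$. Choose an $S^1$-invariant K\"ahler form $\omega$ in the class $\Omega|_Y$, and let $h$ be the Hamiltonian of the circle action with mean zero. The \emph{Futaki invariant} $\Fut=\int_Y h\Scal(\omega)\,\omega^n$ equals $\DF(\cX,\Omega)$ up to a nonzero constant that depends only on $n$ and on conventions. For rational classes see \cite{Donaldson02}. The classes we use are limits of rational ones, so the equality holds for them by continuity.

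\begin{thm}[\cite{DR17, SD18}, based on \cite{BDL20}]\label{necessary}
Suppose that $H^0(X,T_X)=0$ and $\alpha\in\cC(X)$. Then $(X,\alpha)$ is uniformly K-stable. In particular, $\DF(\cX,\Omega)>0$ for every smooth test configuration in which $\G_m$ acts nontrivially on the fiber over $0$.
\end{thm}

\begin{thm}[\cite{Hong99}]\label{hong}
Let $(B,\omega)$ be a compact cscK manifold with $H^0(B,T_B)=0$, and let $E$ be a simple vector bundle on $B$ with a Hermite-Einstein metric. Then $[\omega]+t\zeta\in\cC(\P(E))$ for arbitrarily small $t>0$.
\end{thm}

In Section~\ref{secfano} we also need the invariant $\beta$ of a prime divisor over a Fano manifold $Y$. If the divisor $\Delta$ lies on $Y$, it is given by
\[
\beta_Y(\Delta)=1-\frac1{(-K_Y)^{\dim Y}}\int_0^\infty \operatorname{vol}(-K_Y-u\Delta)\,du .
\]

\begin{thm}[\cite{Zhuang21, CDS15, Tian15}]\label{equiv}
Let a reductive group act on a Fano manifold $Y$. If $\beta_Y(\Delta)>0$ for every invariant prime divisor $\Delta$ over $Y$, then $Y$ is K-polystable and admits a K\"ahler-Einstein metric.
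\end{thm}

\section{Projectivizations of Extensions}\label{secgeo}

Let $B$ be a projective manifold with $H^{2,0}(B)=0$, and let
\[
0\to A\to E\to A'\to0
\]
be an extension of vector bundles on $B$, where $A$ and $A'$ have the same rank $r$. Set $X=\P(E)$, $Y=\P(A\oplus A')$ and $n=\dim X$. We identify both $H^{1,1}(X,\R)$ and $H^{1,1}(Y,\R)$ with $H^2(B,\R)\oplus\R\zeta$, and write their elements as $\alpha=\eta+t\zeta$.

Multiplying the extension class by a section of $\cO_{\P^1}(1)$ that vanishes at $0$ gives a $\G_m$-equivariant extension
\[
0\to A\boxtimes\cO_{\P^1}(1)\to\cE\to A'\boxtimes\cO_{\P^1}\to0
\]
on $B\times\P^1$. Let $\cX=\P(\cE)$, let $f$ be the class of a fiber of $\cX\to\P^1$, and put
\[
\bar\zeta=c_1(\cO_{\cX}(1))-\tfrac12f,\qquad \Omega=\eta+t\bar\zeta .
\]
For $\alpha\in\cK(X)\cap\cK(Y)$, the pair $(\cX,\Omega)$ is a smooth test configuration for $(X,\alpha)$. Its central fiber is $Y$, on which $\G_m$ acts by scaling $A$. We define
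\[
V(\alpha)=\frac{\alpha^n}{n!},\qquad M(\alpha)=\frac{\Omega^{n+1}}{(n+1)!},\qquad F=-D\Bigl(\frac MV\Bigr),
\]
where $D$ denotes the derivative with respect to $\alpha$ in the direction
\[
c_1(X)=2r\zeta-c_1(E)+c_1(B).
\]

\begin{lemma}\label{futaki}
We have $\DF(\cX,\Omega)=n!\,V(\alpha)F(\alpha)$. If $\delta_k$ is the part of $s(E)\bigl(p(A)-p(A')\bigr)$ in $H^{2k}(B,\Q)$, then
\[
V=\sum_k\frac{t^{k+2r-1}}{(k+2r-1)!}\int_Be^\eta s_k(E),\qquad
M=\frac12\sum_k\frac{t^{k+2r}}{(k+2r)!}\int_Be^\eta\delta_k .
\]
\end{lemma}

\begin{proof}
Since $c_1(\cE)=c_1(E)+rf$, we have $-K_{\cX/\P^1}=2r\bar\zeta-c_1(E)+c_1(B)$. Thus
\[
DM=-\frac{K_{\cX/\P^1}\cdot\Omega^n}{n!},\qquad \frac{DV}{V}=n\,\frac{c_1(X)\cdot\alpha^{n-1}}{\alpha^n},
\]
and so $\DF/n!=-DM+M\,DV/V=VF$.

The formula for $V$ follows by pushing $e^\alpha$ forward to $B$. For $M$, note that $\bar\zeta$ is the tautological class of the twist of $\cE$ by $-f/2$. This twist has Chern roots $e_i+f/2$ and $e_i'-f/2$, where $e_i$ and $e_i'$ are the roots of $A$ and $A'$. As $f^2=0$, its Segre class is
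\[
s(E)\Bigl(1+\frac f2\bigl(p(A)-p(A')\bigr)\Bigr).
\]
Pushing $e^\Omega$ forward to $B\times\P^1$ and integrating gives the result.
\end{proof}

The second part of the next proposition is the simplest instance of the wall-crossing studied in \cite{ST22}, and the method is the finite-dimensional reduction of \cite{LS94, Szekelyhidi10}. We include a proof since it is short in our situation.

\begin{prop}\label{wall}
Suppose that $H^0(X,T_X)=0$.
\begin{enumerate}
\item We have $F>0$ on $\cC(X)\cap\cK(Y)$.
\item Suppose further that $h^0(Y,T_Y)=1$, that $\alpha_0\in\cC(Y)$, and that $F$ takes negative values in every neighborhood of $\alpha_0$. Then $\alpha_0$ has a neighborhood $U$ such that $\cC(X)\cap U=\{\alpha\in U: F(\alpha)>0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Theorem~\ref{necessary} and Lemma~\ref{futaki}.

For (2), let $\omega_0\in\alpha_0$ be a cscK metric on $Y$. Since $\Aut^0(Y)=\G_m$, the Matsushima-Lichnerowicz theorem shows that $\omega_0$ is $S^1$-invariant. Let $h$ be its Hamiltonian with mean zero. We orient $S^1$ so that the Futaki invariant has the same sign as $F$. The linearization of the scalar curvature at $\omega_0$ is a self-adjoint elliptic operator of order four, and its kernel is spanned by $1$ and $h$.

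Choose closed $S^1$-invariant real $(1,1)$-forms on $\cX$ that represent $\Omega$ and depend linearly on $\alpha$. After adding $i\partial\bar\partial$ of one invariant function, we may assume that the form for $\alpha_0$ restricts to $\omega_0$ on $Y$. For small real $u$, identify the fiber $\cX_u$ with $Y$ by diffeomorphisms depending smoothly on $u$. Restricting our forms gives a smooth family of K\"ahler forms $\omega_{u,\alpha}$ on $\cX_u$ for $(u,\alpha)$ near $(0,\alpha_0)$. Consider the equation
\begin{equation}\label{reduced}
\Scal\bigl(\omega_{u,\alpha}+i\partial_u\bar\partial_u\varphi\bigr)=c+\mu h,
\end{equation}
with unknowns $c,\mu\in\R$ and $\varphi\in C^{4,1/2}(Y)$ orthogonal to $1$ and $h$. At $(u,\alpha)=(0,\alpha_0)$ it has a solution with $\varphi=0$ and $\mu=0$, and there its linearization in $(\varphi,c,\mu)$ is an isomorphism onto $C^{0,1/2}(Y)$. The implicit function theorem gives a locally unique solution, and hence a continuous function $\mu(u,\alpha)$, for $0\le u\le u_0$ and $\alpha$ in a neighborhood $U\subset\cK(Y)$ of $\alpha_0$. If $u>0$ and $\mu(u,\alpha)=0$, then elliptic regularity gives a cscK metric on $\cX_u\cong X$ in the class $\alpha$.

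For $u=0$, uniqueness shows that the metric $\omega$ solving \eqref{reduced} is $S^1$-invariant. If $h_\alpha$ is its Hamiltonian with mean zero, then
\[
\Fut=\mu(0,\alpha)\int_Yh_\alpha h\,\omega^n .
\]
The integral is positive after shrinking $U$. Thus $\mu(0,\alpha)$ and $F(\alpha)$ have the same sign.

In particular $F(\alpha_0)=0$, so $\alpha_0\notin\cC(X)$ by (1), and therefore $\mu(u_0,\alpha_0)\neq0$. Shrink $U$ so that $\mu(u_0,\cdot)$ has constant sign. Suppose this sign is positive, and choose $\alpha\in U$ with $F(\alpha)<0$. Then $\mu(\cdot,\alpha)$ has a zero in $(0,u_0)$, so $\alpha\in\cC(X)$, contradicting (1). Hence the sign is negative. Now for every $\alpha\in U$ with $F(\alpha)>0$, the function $\mu(\cdot,\alpha)$ has a zero in $(0,u_0)$, and so $\alpha\in\cC(X)$.
\end{proof}

\begin{lemma}\label{simple}
Suppose that $A$ and $A'$ are simple, that $\Hom(A,A')=\Hom(A',A)=0$, and that the extension does not split. Then $\End(E)=\C$ and $\End(A\oplus A')=\C^2$.
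\end{lemma}

\begin{proof}
An endomorphism of $E$ preserves $A$ and acts on $A$ and $A'$ by scalars. The two scalars agree because the extension class is nonzero. After subtracting this scalar, the endomorphism comes from a map $A'\to A$, so it vanishes. The second statement is immediate.
\end{proof}

\section{Proof of Main Theorem}

Throughout this section, $P\in\Z[x_1,\dots,x_m]$ is nonzero and homogeneous of odd degree $q$.

\subsection{The Base}

Let $e=\max\{q,3\}$ and let $W\subset\P^{e+1}$ be a smooth hypersurface of degree $e+3$. Then $K_W=\cO_W(1)$, $b_1(W)=0$ and $b_2(W)=1$. Let $C$ be a connected \'etale double cover of a curve of genus two, with covering involution $\tau$. We set
\[
B=W^m\times W^m\times C,\qquad \iota(w,w',c)=(w',w,\tau c),\qquad L=K_B .
\]
Then $\iota$ is a free involution, $L$ is ample and $\iota$-invariant, and $d:=\dim B=2me+1$. We write $\cO(k)$ for $L^{\otimes k}$.

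The canonical classes $h_1,\dots,h_m,h_1',\dots,h_m',\kappa$ of the factors form a basis of $H^2(B,\R)$. In particular $H^{2,0}(B)=0$. We define
\[
\pi\Bigl(\sum_i(a_ih_i+a_i'h_i')+b\kappa\Bigr)=(a_1-a_1',\dots,a_m-a_m'),
\]
so that $\pi(L)=0$ and $\pi\circ\iota^*=-\pi$. Let $R\subset H^*(B,\Q)$ be the subring generated by $H^2(B,\Q)$, graded by complex codimension. Put $j=d-q$, and note that $j\ge2$.

\begin{lemma}\label{gamma}
There is a nonzero class $\gamma\in R^{j}$ such that
\[
\gamma\cdot\eta^q=-P(\pi(\eta))\quad\text{for all }\eta\in H^2(B,\R),\qquad L\gamma=0,\qquad \iota^*\gamma=-\gamma .
\]
\end{lemma}

\begin{proof}
The ring $R=\Q[h_i,h_i',\kappa]/(h_i^{e+1},h_i'^{\,e+1},\kappa^2)$ satisfies Poincar\'e duality. The polynomial $P\circ\pi$ does not involve $b$ and has degree $q\le e$. Each of its monomials is therefore a rational multiple of $\eta\mapsto\nu\cdot\eta^q$ for a monomial $\nu\in R^j$. This gives $\gamma$. Differentiating in the direction $L$ yields $L\gamma\cdot\eta^{q-1}=0$ for all $\eta$. Also, since $P$ is odd,
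\[
\iota^*\gamma\cdot\eta^q=\gamma\cdot(\iota^*\eta)^q=-\gamma\cdot\eta^q .
\]
Each graded piece of $R$ is spanned by powers of divisor classes, so the last two identities of the lemma follow by duality.
\end{proof}

\subsection{The Bundles}

\begin{lemma}\label{seed}
There are positive integers $N$, $l_0$ and a globally generated vector bundle $G$ on $B$, of rank $r>d$, with $\ch(G)=re^{l_0L}+N\gamma$.
\end{lemma}

\begin{proof}
The first Chern class of a line bundle is the Chern character of its logarithm in $K_0(B)\otimes\Q$. Hence $N\gamma=\ch(G_1)-\ch(G_2)$ for some $N>0$ and vector bundles $G_1,G_2$. Choose a surjection $\cO(-k)^{\oplus r}\to G_2$ with $r>d$, and let $G_3$ be its kernel. Then $\ch(G_1\oplus G_3)=re^{-kL}+N\gamma$. As $L\gamma=0$, any sufficiently positive twist of $G_1\oplus G_3$ has the required form.
\end{proof}

For each of the $2m+1$ factors of $B$, fix a curve in $B$ on which the projections to all other factors are constant. Let $Z$ be the union of these curves. We obtain a stable bundle as the cokernel of a general section, a method that goes back to Maruyama \cite{Maruyama78}.

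\begin{lemma}\label{stable}
For every sufficiently large $l$ there is an exact sequence of vector bundles
\[
0\to\cO(-l)\to G\oplus\cO\to A\to0
\]
such that $A$ is stable with respect to $L$, $A$ surjects onto $\cO_Z$, and $\Ext^1(\iota^*A,A)\neq0$.
\end{lemma}

\begin{proof}
Write $G^+=G\oplus\cO$. Let $\Gamma$ be the intersection of $d-1$ general members of a very ample multiple of $L$. It is a smooth connected curve of genus at least two, disjoint from $Z$. Let $\sigma$ be a general section of $(G\oplus\cI_Z)(l)\subset G^+(l)$. It vanishes nowhere, since $G(l)$ is globally generated of rank greater than $d$. Its cokernel $A$ is thus a vector bundle of rank $r$, and the projection $G^+\to\cO_Z$ factors through $A$.

We claim that $A|_\Gamma$ is stable. For large $l$, the restriction map from sections of $(G\oplus\cI_Z)(l)$ to sections of $G^+(l)|_\Gamma$ is surjective. Since stability is open, it suffices to find one embedding $\cO_\Gamma(-l)\to G^+|_\Gamma$ with stable locally free cokernel. Fix stable bundles $S_0,\dots,S_{r-1}$ on $\Gamma$ of rank $r$ with $\deg S_i=i$. The Jacobian of $\Gamma$ is divisible, so there are an index $i$ and a line bundle $\Lambda$ such that $S=S_i\otimes\Lambda$ has determinant $(\det G^+)(l)|_\Gamma$. The degree of $\Lambda$ tends to infinity with $l$, so $(G^+|_\Gamma)^\vee\otimes S$ is globally generated for large $l$. Non-surjective maps from rank $r+1$ to rank $r$ have codimension two, so a general map $G^+|_\Gamma\to S$ is surjective. Comparing determinants shows that its kernel is $\cO_\Gamma(-l)$. This proves the claim.

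By openness, $A$ is also stable on a general complete intersection curve of the same type. A saturated subsheaf of $A$ restricts to a subbundle on such a curve, so $A$ is stable with respect to $L$.

Finally, the resolution of $\iota^*A$ gives an exact sequence
\[
\Hom(\iota^*G^+,A)\to H^0(B,A(l))\to\Ext^1(\iota^*A,A).
\]
For large $l$ we have $H^1(B,(\iota^*G^+)^\vee(-l))=0$. The first term is then a quotient of $\Hom(\iota^*G^+,G^+)$, which does not depend on $l$. The middle term has dimension at least $h^0(G^+(l))-1$, which tends to infinity. Hence the last term is nonzero.
\end{proof}

We fix such an $l$ with $l\ge2r^2l_0$ and put $A'=\iota^*A$. Then
\begin{equation}\label{chern}
\ch(A)=re^{l_0L}+1-e^{-lL}+N\gamma,\qquad \ch(A')=re^{l_0L}+1-e^{-lL}-N\gamma .
\end{equation}
Let $E$ be a nonsplit extension of $A'$ by $A$, and let $X$ and $Y$ be as in Section~\ref{secgeo}. We extend $\pi$ to $H^{1,1}(X,\R)$ by $\pi(\zeta)=0$.

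\begin{lemma}\label{cone}
We have $\cK(X)=\{\eta+t\zeta:\eta\text{ ample},\ t>0\}\subset\cK(Y)$. Moreover $\Aut(X)$ is finite and $h^0(Y,T_Y)=1$.
\end{lemma}

\begin{proof}
The bundles $A$ and $A'$ are globally generated, so $E$ and $A\oplus A'$ are nef. Hence the displayed classes are K\"ahler on $X$ and on $Y$. Conversely, let $\eta+t\zeta\in\cK(X)$. Restricting to a fiber gives $t>0$. The surjection $E\to A'\to\cO_{\iota(Z)}$ lifts each component of $\iota(Z)$ to a curve in $X$ on which $\zeta$ has degree zero. Thus every coordinate of $\eta$ is positive, and $\eta$ is ample.

By \eqref{chern}, the stable bundles $A$ and $A'$ have the same slope and are not isomorphic, so Lemma~\ref{simple} applies. As $H^0(B,T_B)=0$, we get $h^0(X,T_X)=0$ and $h^0(Y,T_Y)=1$. The group $\Aut(X)$ permutes the primitive generators of the simplicial nef cone, so it fixes an ample class. It is therefore an algebraic group of dimension zero.
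\end{proof}

\subsection{The Obstruction}

\begin{prop}\label{sign}
On all of $\cK(X)$, the function $F$ is the product of $P\circ\pi$ and a positive function.
\end{prop}

\begin{proof}
From \eqref{chern} we find
\[
s(E)=\frac{(1+lL)^2}{(1-l_0L)^{2r}}=\sum_kc_kL^k,\qquad p(A)-p(A')=2N\,j!\,\gamma ,
\]
with all $c_k>0$. Since $L\gamma=0$, the product of these two classes is $2N\,j!\,\gamma$. By Lemmas~\ref{futaki} and~\ref{gamma},
\[
M=-C_0\,P(\pi(\eta))\,t^{j+2r}
\]
for a constant $C_0>0$. We also have $D=2r\partial_t-\lambda\partial_L$, where $\lambda=2(rl_0+l)+1$. As $\pi(L)=0$, the operator $D$ annihilates $P\circ\pi$. Therefore
\begin{equation}\label{factor}
F=C_0\,P(\pi(\eta))\,\frac{t^{j+2r-1}}{V}\Bigl(2r(j+2r)-\frac{t\,DV}{V}\Bigr).
\end{equation}

It remains to show that the last factor is positive. For $0\le k\le d$ let
\[
v_k=\frac{t^{k+2r-1}}{(k+2r-1)!}\cdot\frac{L^k\cdot\eta^{d-k}}{(d-k)!}>0 .
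\]
Setting $c_{-1}=0$, we have
\[
V=\sum_{k=0}^dc_kv_k,\qquad t\,DV=\sum_{k=0}^d(k+2r-1)(2rc_k-\lambda c_{k-1})v_k .
\]
Let $b_k=\binom{2r+k-1}{k}l_0^k$, so that $b_k\le2rl_0\,b_{k-1}$ for $k\ge1$. For $k\ge3$ this gives
\[
c_k=b_k+2l\,b_{k-1}+l^2b_{k-2}\le2rl_0\,c_{k-1}.
\]
Since $\lambda\ge2l\ge4r^2l_0$, the terms of $t\,DV$ with $k\ge3$ are not positive. Each term with $k\le2$ is at most $2r(2r+1)c_kv_k$. Thus $t\,DV\le2r(2r+1)V$, and the last factor in \eqref{factor} is at least $2r(j-1)>0$.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{central}
There is $t_0>0$ such that $\alpha_0=L+t_0\zeta$ lies in $\cC(Y)$.
\end{lemma}

\begin{proof}
Let $\rho:B\to\bar B=B/\iota$ be the quotient map, which is \'etale. Since $K_{\bar B}$ is ample, $\bar B$ has no holomorphic vector fields and carries a K\"ahler-Einstein metric by the Aubin-Yau theorem. By \cite{UY86}, the stable bundle $A$ has a Hermite-Einstein metric with respect to the pullback of this metric. Its direct image is a Hermite-Einstein metric on $\rho_*A$. Moreover $\rho^*\rho_*A=A\oplus A'$, so
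\[
\End(\rho_*A)=\Hom(A\oplus A',A)=\C .
\]
Theorem~\ref{hong} gives a cscK metric on $\P(\rho_*A)$ in a class $K_{\bar B}+t_0\zeta$. We pull it back to the \'etale double cover $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cone}, the group $\Aut(X)$ is finite and $\cC(X)\subset\cK(Y)$. Propositions~\ref{wall}(1) and~\ref{sign} then show that $\pi(\cC(X))\subset\{P>0\}$.

The class $\alpha_0$ of Lemma~\ref{central} is K\"ahler on $X$ and satisfies $\pi(\alpha_0)=0$. Since $P$ is odd and nonzero, $F$ takes negative values arbitrarily close to $\alpha_0$. Thus Proposition~\ref{wall}(2) applies, and proves (2) on a neighborhood $U$ of $\alpha_0$.

Finally, let $\sigma:\R^m\to H^{1,1}(X,\R)$ be a linear section of $\pi$. Choose $\varepsilon>0$ such that $\alpha_0+\varepsilon\sigma(x)\in U$ for all unit vectors $x$. As $\cC(X)$ is invariant under positive scaling, the map
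\[
x\longmapsto\varepsilon^{-1}|x|\,\alpha_0+\sigma(x)
\]
sends $\{P>0\}$ into $\cC(X)$. It is a continuous section of $\pi$, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{universal}]
Embed $K$ as a polyhedron in some $\R^k$, and choose a compact neighborhood $K'$ that retracts onto $K$. By the Weierstrass approximation theorem, there is a polynomial $g$ with integer coefficients that is positive on $K$ and negative on $\partial K'$. Choose an odd integer $q>\deg g$ and let $P(x_0,x)=x_0^q\,g(x/x_0)$. Since $P$ vanishes on $\{x_0=0\}$, the set
\[
\{x_0>0,\ x/x_0\in K',\ g(x/x_0)>0\}
\]
is open and closed in $\{P>0\}$. It retracts onto $\{1\}\times K$. Sending the rest of $\{P>0\}$ to one point, we see that $K$ is a retract of $\{P>0\}$. By Theorem~\ref{main}(1), the latter set is a retract of $\cC(X)$.
\end{proof}

\section{Examples}

In each example, $X$ is the manifold associated to $P$ by Theorem~\ref{main}.

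\begin{exa}
Many components: Let $P=\operatorname{Re}\,(x_1+ix_2)^q$ with $q$ odd. The set $\{P>0\}$ consists of $q$ open sectors, so $\cC(X)$ has at least $q$ components.
\end{exa}

\begin{exa}
Spheres and torsion: Let $P=x_0(x_1^2+\dots+x_{k+1}^2)$. Then $\{P>0\}$ retracts onto $S^k$, so $X$ has a sphere of cscK classes that cannot be contracted within $\cC(X)$. Taking $K=\R\P^2$ in Corollary~\ref{universal} gives instead an element of order two in the fundamental group of $\cC(X)$.
\end{exa}

\begin{exa}
Singular walls: Let $g$ be any nonzero polynomial with integer coefficients, and let $P=x_0^q\,g(x/x_0)$ with $q>\deg g$ odd. By Theorem~\ref{main}(2), every germ of the set $\{g>0\}$ occurs, up to a smooth factor, as a germ of $\cC(X)$ at a K\"ahler class. So the walls of a cscK cone can have any hypersurface singularity defined over $\Q$.
\end{exa}

\section{Fano Projective Bundles}\label{secfano}

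In this section we prove Theorem~\ref{fano}. For small $\theta$, including $\theta=0$, the conics $g_0,g_1,g_2$ have no common zero, so they define a rank two bundle $Q$ on $\P^2$ by
\[
0\to\cO_{\P^2}(-2)\to\cO_{\P^2}^{\oplus3}\to Q\to0 .
\]
It is stable because $c_1(Q)=2$ and $H^0(Q(-1))=0$, and it satisfies $H^0(Q^\vee)=0$. Let $B=\P^2_y\times\P^2_z$, with hyperplane classes $h$ and $h'$. Let $A$ and $A'$ be the pullbacks of $Q$ from $\P^2_z$ and $\P^2_y$ respectively.

The variety $X$ of Theorem~\ref{fano} is $\P(E)$ for an extension $0\to A\to E\to A'\to0$, in which $A$ is generated by the $x_i'$. We have
\[
\Ext^1(A',A)=\bigl(H^0(\cO_{\P^2}(2))/\langle g_0,g_1,g_2\rangle\bigr)\otimes\langle x_0',x_1',x_2'\rangle,
\]
and the extension class is $y_0y_1\otimes x_0'\neq0$ up to sign. Also $\Hom(A,A')=\Hom(A',A)=0$, so Lemma~\ref{simple} applies. The split bundle gives
\[
Y_\theta=\P(A\oplus A')=\Bigl\{\sum_ix_i\,g_i(y)=\sum_ix_i'\,g_i(z)=0\Bigr\}.
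\]
Both $X$ and $Y_\theta$ are $\P^3$-bundles over $B$ with anticanonical class $h+h'+4\zeta$, so they are smooth Fano sevenfolds.

The group $\Sigma=(S_3\times S_3)\rtimes\Z/2$ acts on every $Y_\theta$. The two symmetric groups permute the indices of $(x,y)$ and of $(x',z)$, and $\Z/2$ exchanges $(x,y)$ with $(x',z)$. On $Y_0$ there is also an action of the torus $\bT\cong\G_m^5$ of diagonal transformations that preserve the ratios among the monomials $u_i=x_iy_i^2$ and the ratios among the monomials $u_i'=x_i'z_i^2$.

\begin{lemma}\label{aut}
We have $\Aut^0(Y_0)=\bT$. For small $\theta\neq0$, we have $\Aut^0(Y_\theta)=\G_m$ and $\Aut(X)$ is finite.
\end{lemma}

\begin{proof}
In each case the Koszul resolution shows that the three hyperplane systems are complete, and that each of the two equations is the only one of its multidegree. Thus $\Aut^0$ acts linearly on the three factors and preserves each equation up to a scalar. The second equation determines the subspace $\{x'=0\}$ and the net of conics $\langle g_i(z)\rangle$. The restriction of the first equation to $\{x'=0\}$ determines the net $\langle g_i(y)\rangle$. So both nets are preserved.

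For $\theta=0$, the connected stabilizer of the net in $\mathrm{PGL}_3$ is the diagonal torus. In general the discriminant of the net is
\[
\Bigl(1+\frac{\theta^3}4\Bigr)x_0x_1x_2-\frac{\theta^2}4\bigl(x_0^3+x_1^3+x_2^3\bigr),
\]
which is a smooth cubic for small $\theta\neq0$. The connected stabilizer then fixes every member of the net. It is trivial, because the net defines a finite map $\P^2\to\P^2$. The automorphisms acting trivially on $B$ are given by Lemma~\ref{simple}. Finally $\Aut(X)$ is an algebraic group since $X$ is Fano.
\end{proof}

\begin{lemma}\label{KE}
For all small $\theta$, the manifold $Y_\theta$ admits a K\"ahler-Einstein metric.
\end{lemma}

\begin{proof}
We first apply Theorem~\ref{equiv} to $Y_0$ and the group $\bT\rtimes\Sigma$. Let $\Delta$ be an invariant prime divisor over $Y_0$. Any two homogeneous coordinates on the same factor of $\P^2\times\P^2\times\P^5$ are exchanged by an element of $\Sigma$, so their ratio has order zero along $\Delta$. Hence the center of $\Delta$ meets the open set $Y^\circ$ where all coordinates are nonzero.

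The map $(u,u')$ makes $Y^\circ$ a $\bT$-torsor over an open subset of
\[
\{u_0+u_1+u_2=0\}\times\{u_0'+u_1'+u_2'=0\}\cong\P^1\times\P^1 .
\]
So, within $Y^\circ$, the center of $\Delta$ is the preimage of a proper irreducible $\Sigma$-invariant subvariety $Z\subset\P^1\times\P^1$. Since $S_3$ has no fixed point on $\P^1$, the subvariety $Z$ is a curve, and its bidegree is $(k,k)$ with $k\ge2$. In particular $\Delta$ is a divisor on $Y_0$.

Let $\psi(u,u')$ be the equation of $Z$. We claim that it cuts out exactly $\Delta$. Indeed, $Y_0$ is a free quotient of an open subset of $H\times H$, where $H=\{\sum x_iy_i^2=0\}\subset\C^6$. Up to exchanging the factors, a prime divisor in $Y_0\setminus Y^\circ$ comes from $H_1\times H$, with $H_1$ a component of some $\{u_i=0\}$. The locus $\{u_0=u_1=u_2=0\}$ has codimension two in $H$. Hence this divisor dominates a fiber $\{\mathrm{pt}\}\times\P^1$, and such a fiber is not contained in $Z$. This proves the claim.

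Thus $\Delta\sim2k(h+h'+\zeta)$, and $\Delta+K_{Y_0}$ is nef. So $-K_{Y_0}-v\Delta$ is not big for $v\ge1$, and $\beta_{Y_0}(\Delta)>0$. By Theorem~\ref{equiv}, $Y_0$ has a K\"ahler-Einstein metric, which we may take to be $\Sigma$-invariant by \cite{BM87}.

By Lemma~\ref{aut}, $H^0(Y_0,T_{Y_0})$ is the Lie algebra of $\bT$. It has no nonzero $\Sigma$-invariant element, because $\Sigma$ can exchange any two coordinates on each factor. The linearized K\"ahler-Einstein equation on $Y_0$ is therefore invertible on $\Sigma$-invariant functions. The implicit function theorem now gives $\Sigma$-invariant K\"ahler-Einstein metrics on $Y_\theta$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fano}]
Write $\alpha=ah+bh'+t\zeta$. The variety $X$ contains curves on which only $y$ varies, curves on which only $z$ varies, and curves on which only $(x,x')$ varies. Hence $\cK(X)=\{a,b,t>0\}\subset\cK(Y_\theta)$. We have
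\[
s(E)=(1+2h)(1+2h'),\qquad p(A)-p(A')=\frac1{1+2h}-\frac1{1+2h'},
\]
and the product of these classes is $2(h'-h)$. Let $\Theta=5ab+5(a+b)t+4t^2$. Lemma~\ref{futaki} gives
\[
V=\frac{ab\,t^3\,\Theta}{120},\qquad M=\frac{ab(a-b)\,t^5}{240}.
\]
Here $D=\partial_a+\partial_b+4\partial_t$, so $D(a-b)=0$ and $D\Theta=25(a+b)+42t$. Therefore
\[
F=\frac{b-a}2\,D\Bigl(\frac{t^2}\Theta\Bigr)=\frac{5t}{2\Theta^2}\,(b-a)\bigl(8ab+3(a+b)t-2t^2\bigr).
\]
Proposition~\ref{wall}(1) now gives the stated inequality on $\cC(X)$.

The factors $b-a$ and $8ab+3(a+b)t-2t^2$ both vanish at $c_1(X)=(1,1,4)$, and their differentials there are independent. So all four combinations of signs occur arbitrarily close to $c_1(X)$. By Lemmas~\ref{aut} and~\ref{KE}, Proposition~\ref{wall}(2) applies with $\alpha_0=c_1(X)$, and gives the converse near this class. In particular, $\cC(X)$ contains classes with $a<b$ and classes with $a>b$, but no class with $a=b$. Hence it is disconnected.

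For the last statement, view $X^s$ as a projective bundle over $B\times X^{s-1}$ using its $i$-th factor. Both $V$ and $M$ are multiplied by the volume of the other factors, so $F$ is unchanged. By Proposition~\ref{wall}(1), every class in $\cC(X^s)$ has $a_i\neq b_i$ for all $i$. Products of cscK metrics realize all $2^s$ choices for the signs of the $b_i-a_i$.
\end{proof}

\end{document}
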